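\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\hat W}
\newcommand{\Cat}{\mathrm{Cat}}

\title[Rounding the Brownian snake]{Random quadrangulations and ISE\\
by rounding the Brownian snake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chassaing and Schaeffer proved that the radius $r_n$ of a uniform rooted
quadrangulation with $n$ faces satisfies
$n^{-1/4}r_n\to(8/9)^{1/4}r$, in law and with all moments, where $r$ is the
width of the support of the Integrated SuperBrownian Excursion (ISE). They
also proved that the scaled profile converges to ISE, translated to start at
zero. We give a short proof of these results.

The combinatorial part is the usual encoding of pointed quadrangulations by
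labelled trees. The probabilistic part rests on one identity. A uniform
labelled tree can be obtained by sampling the Brownian snake and rounding its
increments, and its labels are then a constant multiple of a conditional
expectation of the snake. Tightness and deviation bounds follow from Jensen's
inequality.
\end{abstract}

\maketitle

\section{Introduction}

Distances in a large random planar map and positions in a branching Brownian
motion obey the same limit laws. This was discovered by Chassaing and
Schaeffer \cite{CS}. We give a short proof of their theorem, in which the
discrete object is extracted from the continuous one and inherits its
regularity.

\subsection*{Quadrangulations and ISE}
Choose uniformly a rooted planar map with $n$ faces, all of degree four, and
measure graph distances from its root vertex. The largest distance is the
\emph{radius} $r_n$, and the distribution of distances is the \emph{profile}.
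Aldous' ISE \cite{AlISE} is the occupation measure of the head $\W$ of the
Brownian snake. If $r$ is the width of its support, the main result of
\cite{CS} (Theorem~\ref{thm:main} below) states that
\[
n^{-1/4}r_n\;\xrightarrow{\ \mathrm{law}\ }\;(8/9)^{1/4}\,r,
\]
that all moments converge, and that the scaled profile converges to a
translate of ISE.

\subsection*{From quadrangulations to trees}
The starting point is the encoding of maps by labelled trees, due to Cori and
Vauquelin \cite{CV} and Schaeffer \cite{Sch}. When distances are measured from
the root, the labels must be positive. This constraint is handled in \cite{CS}
by a cycle lemma for trees, and in \cite{LG06} by a conditional limit theorem.
It disappears when distances are measured from a uniform vertex
\cite{MMi,LGM}. One can then return to the root, because the uniform and
degree-biased measures on a quadrangulation are close \cite[Lemma~5.1]{ABW}.
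We take this known route and include its proofs.

\subsection*{Contour walks and tightness}
The heart of the matter is the convergence of labelled trees to the snake, in
a topology that controls the extreme labels. It was proved in \cite{CS} by
local limit theorems and an induction on forests, and independently by
Marckert and Mokkadem \cite{MMo}. The simplest proof we know is the one in the
notes of Le Gall and Miermont \cite{LGM}. It has three steps.
\begin{enumerate}
\item Uniform Dyck paths converge to the Brownian excursion. This form of
Kaigh's theorem \cite{Ka} is derived from Kemperman's formula and a local
limit theorem.
\item The moments of the tree distance between two contour times are bounded,
uniformly in $n$ and in the two times. These bounds are transferred to the
labels, and Kolmogorov's criterion gives tightness.
\item A central limit theorem identifies the limit of the labels.
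\end{enumerate}
Much more general snakes are treated in \cite{JM}, in \cite{ADGM} by
line-breaking, and in \cite{DR} by coupling with explicit special cases. These
works also obtain tightness from quantitative estimates.

\subsection*{Rounding the snake}
We keep the third step and replace the first two by one construction. Sampling
the snake at $n+1$ uniform times gives a binary tree with Gaussian increments
along its edges. We contract the right edges and round the normalised
increments of the left edges to $-1$, $0$ or $1$. The result is exactly a
uniform labelled tree $U_n$. Its scaled label at contour time $t$ equals
\[
K_n\,\EE\big[\W_{\theta_t}\mid U_n\big],
\]
where the constants $K_n$ are bounded and $\theta_t$ is close to $t/2n$.
Step~(2) thus becomes Jensen's inequality, which also gives the deviation
bound needed for the moments. Step~(1) becomes a law of large numbers: about
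half of the edges of a branch turn left.

Besides textbook probability we quote two exact formulas: Tutte's count of
quadrangulations, and the law of the sampled tree, due to Aldous \cite{Al3}
and Le Gall \cite{LG93}. No local limit theorem is needed, and no asymptotic
result on discrete trees is quoted. Kolmogorov's criterion serves only to
construct the limit $\W$.

Several ingredients have precedents. The sampled tree is used to study uniform
binary trees in \cite{DDS}. Marchal \cite{Mar} constructed Dyck paths that
converge almost surely to the excursion, and Marckert \cite{Mrot} showed that
contracting right edges asymptotically halves heights. Lemma~\ref{lem:height}
is a version of these facts. Comparing two models through Jensen's inequality
is Hoeffding's device for sampling without replacement \cite{Ho}. The rounding
identity and its use for tightness are, to our knowledge, new.

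\subsection*{Organization of the paper}
Section~\ref{sec:model} defines the model and Section~\ref{sec:encoding}
encodes it by trees. The limit theorems are stated in
Section~\ref{sec:statements} and proved in Section~\ref{sec:proof}. The
letters $c$ and $C$ denote positive absolute constants that may change from
line to line.

\section{The combinatorial model}\label{sec:model}

A \emph{planar map} is a connected graph, possibly with multiple edges,
embedded in the sphere and considered up to orientation-preserving
homeomorphisms. It is \emph{rooted} if an oriented edge is distinguished, and
the origin of that edge is the \emph{root vertex}. A rooted map has no
nontrivial automorphism.

Let $\mathcal Q_n$ be the set of rooted \emph{quadrangulations} with $n\ge1$
faces, that is, of rooted maps with $n$ faces, all of degree four. Such a map
has $2n$ edges and $n+2$ vertices. Tutte's formula \cite{Tu} reads
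\begin{equation}\label{eq:tutte}
(n+2)\,|\mathcal Q_n|=2\cdot3^n\,\Cat_n,
\qquad \Cat_n=\frac1{n+1}\binom{2n}{n}.
\end{equation}

Let $L_n$ be uniform in $\mathcal Q_n$, with root vertex $o$ and graph
distance $d$. Put $a_n=(8n/9)^{1/4}$. The radius and the scaled cumulated
profile of $L_n$ are
\[
r_n=\max_v d(o,v),\qquad
F_n(x)=\frac1{n+1}\,\#\{v\ne o:\ d(o,v)\le a_nx\},\quad x\ge0 .
\]

\section{Encoding distances with embedded trees}\label{sec:encoding}

\subsection{Embedded trees and the encoding result}
An \emph{embedded tree} is a rooted plane tree with integer labels on its
vertices, such that the root has label $0$ and the label changes by $-1$, $0$
or $1$ along each edge. The set $\mathcal U_n$ of embedded trees with $n$
edges has $3^n\Cat_n$ elements.

The clockwise contour of such a tree starts at the root corner and crosses
each edge twice. For $0\le t\le2n$, let $E(t)$ and $V(t)$ be the height and
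the label of the vertex visited at time $t$. We identify the $2n$ corners of
the tree with the times modulo $2n$.

\begin{theo}[Cori--Vauquelin, Schaeffer]\label{thm:cvs}
There is a bijection from $\mathcal U_n\times\{+,-\}$ to the set of pairs
$(Q,v_*)$, where $Q\in\mathcal Q_n$ and $v_*$ is a vertex of $Q$, with the
following properties.
\begin{itemize}
\item[(i)] The vertices of the tree are those of $Q$ other than $v_*$. The one
visited at time $t$ is at distance $V(t)-\min V+1$ from $v_*$.
\item[(ii)] The edges of the tree are in bijection with the faces of $Q$, and
both ends of an edge are incident to the corresponding face.
\end{itemize}
\end{theo}

\begin{proof}
Use the shifted labels $h(t)=V(t)-\min V+1$. Cut the sphere along the tree.
This gives a disc whose boundary carries the corners in contour order, with
the disc on the left.

\emph{Arcs.} Place $v_*$ inside the disc, with label $0$, and join it by an
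arc to each corner of label $1$. These arcs cut the disc into polygons. The
corners of one polygon are $a,a+1,\dots,b$, with $h(a)=h(b)=1$ and $h\ge2$ in
between, followed by $v_*$, which we number $b+1$.

For $a\le t\le b$, let $\sigma(t)$ be the first later corner of the polygon
with label $h(t)-1$. Join $t$ to $\sigma(t)$ by an arc; for $t=a$ and $t=b$
this is already done. Labels change by at most one at each step, so
$t<t'<\sigma(t)$ implies $h(t')\ge h(t)$ and hence $\sigma(t')\le\sigma(t)$.
The arcs can therefore be drawn without crossings.

\emph{Faces.} Consider the region bordering a side $(t,t+1)$ of the disc.
\begin{itemize}
\item If $h(t+1)=h(t)-1$, then $\sigma(t)=t+1$. The region is bounded by this
side and one arc.
\item If $h(t+1)=h(t)$, then $\sigma(t+1)=\sigma(t)$. The region is bounded by
this side and two arcs.
\item If $h(t+1)=h(t)+1$, then $\sigma(\sigma(t+1))=\sigma(t)$. The region is
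bounded by this side and three arcs. Its diagonals are not arcs, since they
join labels that differ by $0$ or $2$.
\end{itemize}
The tree and the arcs form a map with $n+2$ vertices and $3n$ edges. By
Euler's formula, these $2n$ regions are all its faces. The two sides of a tree
edge have opposite increments, so erasing the edge merges two regions into a
face of degree $1+3$ or $2+2$. The arcs thus form a quadrangulation $Q$
satisfying (ii). We root it at the arc drawn from corner $0$, oriented
according to the sign.

Labels change by one along each arc, and every vertex other than $v_*$ has a
neighbour with a smaller label. This gives (i).

\emph{Bijectivity.} By (i), the pair $(Q,v_*)$ determines the labels. Go round
a face, keeping it on the left. If its labels are $k,k-1,k,k-1$, the erased
edge joined the two corners labelled $k$. If they are $k,k+1,k,k-1$, it ran
along the side that enters the corner labelled $k+1$. So the tree is
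recovered, and the root edge of $Q$ gives its root corner and the sign. The
construction is therefore injective, and it is bijective by \eqref{eq:tutte}.
\end{proof}

\subsection{From the marked vertex to the root}

\begin{lem}\label{lem:root}
Let $(Q,v_*)$ be uniform among the pairs of Theorem~\ref{thm:cvs}. One can
choose a random oriented edge of $Q$, with origin $o$, so that $Q$ rerooted at
this edge is uniform in $\mathcal Q_n$ and
$\PP(d(o,v_*)>2)\le 2/(n+2)$.
\end{lem}

\begin{proof}
For each $Q$, fix an injection $\phi$ that sends every face to an incident
vertex. One exists by (ii), applied with any fixed marked vertex: send each
tree edge to its end farther from the root of the tree.

If $v_*$ is in the image of $\phi$, which has probability $n/(n+2)$, let
$f=\phi^{-1}(v_*)$. Otherwise let $f$ be a uniform face. Then choose uniformly
one of the four oriented edges that have $f$ on their left. In the first case
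$d(o,v_*)\le2$.

Given $Q$, the face $f$ is uniform, hence so is the oriented edge. Exchanging
the two roots is an involution on doubly rooted quadrangulations, so the
rerooted map is uniform.
\end{proof}

\section{The Brownian snake and the limit theorems}\label{sec:statements}

\subsection{The snake and ISE}
Let $e$ be the normalised Brownian excursion. Given $e$, the \emph{head of the
Brownian snake} $(\W_s)_{0\le s\le1}$ is the centred Gaussian process with
covariance
\[
\EE[\W_s\W_{s'}\mid e]=\min_{[s,s']}e .
\]
Here and below $[s,s']$ is the interval between $s$ and $s'$, in either order.
We recall the standard construction of a continuous version, with its
constants.

\begin{lem}\label{lem:snake}
The process $\W$ has a continuous version, and
$\big\|\sup|\W|\big\|_p\le Cp^{3/4}$ for all $p\ge8$.
\end{lem}

\begin{proof}
Given $e$, the variance of $\W_s-\W_{s'}$ is at most twice the oscillation of
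$e$ on $[s,s']$. Now $e$ has the law of $(|\beta_s-s\beta_1|)_{s\le1}$, where
$\beta$ is a Brownian motion in $\RR^3$ \cite[Ch.~XII]{RY}. So this
oscillation has $L^p$ norm at most $C\sqrt{p|s-s'|}$, and
$\|\W_s-\W_{s'}\|_p\le Cp^{3/4}|s-s'|^{1/4}$. Kolmogorov's criterion applies.
Summing the largest increment at each dyadic level gives
$\|\sup|\W|\|_p\le Cp^{3/4}\sum_{k\ge0}2^{k/p-k/4}$.
\end{proof}

ISE is the image $\mathcal J$ of Lebesgue measure on $[0,1]$ under $\W$. The
width of its support and its translated distribution function are
\[
r=\max\W-\min\W,\qquad
F(x)=\mathcal J\big([\min\W,\ \min\W+x]\big).
\]

\subsection{Convergence of snakes}
Let $(E,V)$ be the contour pair of a uniform tree $U_n\in\mathcal U_n$, and put
\[
e^{(n)}(s)=\frac{E(\lfloor2ns\rfloor)}{\sqrt{2n}},\qquad
\W^{(n)}_s=\frac{V(\lfloor2ns\rfloor)}{a_n},\qquad 0\le s\le1 .
\]

\begin{theo}[\cite{CS,MMo}]\label{thm:snake}
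The pair $(e^{(n)},\W^{(n)})$ converges in law to $(e,\W)$ in the Skorohod
space $D([0,1],\RR^2)$.
\end{theo}

\begin{pro}\label{pro:dev}
For all $n\ge1$ and $p\ge8$, $\big\|\sup|\W^{(n)}|\big\|_p\le Cp^{3/4}$.
Moreover, there is a constant $y_0$ such that
$\PP(\sup|\W^{(n)}|>y)\le\exp(-cy^{4/3})$ for all $n\ge1$ and $y\ge y_0$.
\end{pro}

This contains the exponential deviation bound of \cite{CS}.

\subsection{The radius and the profile}

\begin{theo}[Chassaing--Schaeffer]\label{thm:main}
The pair $(r_n/a_n,F_n)$ converges in law to $(r,F)$ in
$\RR\times D([0,\infty),\RR)$. Every moment of $r_n/a_n$ converges to the
corresponding moment of $r$.
\end{theo}

\section{Embedded trees inside the Brownian snake}\label{sec:proof}

\subsection{The sampled tree}
Let $u_0<\dots<u_n$ be the order statistics of $n+1$ independent uniform
variables on $[0,1]$, independent of $(e,\W)$. They define a plane binary tree
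$B_n$ with leaves $0,\dots,n$, as follows.

Each node $v$ is an interval of integers $\{i,\dots,j\}$ and has \emph{height}
$y_v=\min_{[u_i,u_j]}e$. The root is $\{0,\dots,n\}$. If $i<j$, the minimum is
almost surely attained at a single time, which lies in some interval
$(u_{k-1},u_k)$. The left and right children of $v$ are then
$\{i,\dots,k-1\}$ and $\{k,\dots,j\}$.

The \emph{length} $\ell_v$ is $y_v$ minus the height of the parent of $v$; for
the root it is $y_v$. We write $x\preceq v$ if $x$ is $v$ or an ancestor of
$v$, and $v\wedge w$ for the last common ancestor. Families indexed by the
$2n+1$ nodes are always listed in prefix order $v_0,\dots,v_{2n}$.

We use the following classical formula; see also \cite[Section~2]{LG05}.

\begin{theo}[Aldous \cite{Al3}, Le Gall \cite{LG93}]\label{thm:sample}
The tree $B_n$ is uniform among the $\Cat_n$ plane binary trees with $n+1$
leaves. The vector $(\ell_v)$ is independent of $B_n$, and has density
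proportional to $S\exp(-2S^2)$ on $(0,\infty)^{2n+1}$, where $S=\sum_v\ell_v$.
\end{theo}

Thus $(\ell_v/S)$ is uniform on the simplex and $2S^2$ has the
Gamma$(n+1)$ law. Let $G$ be an independent Gamma$(2n+1)$ variable, and put
$\rho_n=S/G$. Then
\begin{equation}\label{eq:exp}
\ell_v=\rho_n\eta_v,\qquad \sqrt{8n}\,\rho_n\to1\quad\text{in probability},
\end{equation}
where the $\eta_v$ are independent standard exponential variables, independent
of $B_n$. In particular $\sqrt{8n}\,\ell_{v_0}$ converges in law to an
exponential variable, so Fatou's lemma gives
\begin{equation}\label{eq:bn}
b_n:=\EE\sqrt{\ell_{v_0}}\;\ge\;c\,n^{-1/4}.
\end{equation}

We now attach a time to each node $v=\{i,\dots,j\}$. Let $\theta_v$ be the
last time in $[0,u_i]$ at which $e=y_v$, and put $u_{-1}=0$. On
$[u_{i-1},u_i]$ the excursion goes down to $0$ or to the height of a strict
ancestor of $v$. Hence
\begin{equation}\label{eq:theta}
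u_{i-1}<\theta_v\le u_i .
\end{equation}
We have $e\ge y_v$ on $[\theta_v,u_j]$. These intervals are therefore nested
like the nodes, and those of two siblings are separated by a time at which $e$
equals the height of their parent. It follows that
\[
\min_{[\theta_v,\theta_w]}e=y_{v\wedge w}=\sum_{x\preceq v\wedge w}\ell_x .
\]
By the definition of $\W$, this means that
\begin{equation}\label{eq:gauss}
\W_{\theta_v}=\sum_{x\preceq v}\sqrt{\ell_x}\,N_x,
\end{equation}
where the $N_x$ are independent standard Gaussian variables, independent of
$(e,u)$. We abbreviate $\theta_{v_t}$ to $\theta_t$.

\subsection{Rounding}
Let $N$ be standard Gaussian, and choose $q$ with $\PP(N>q)=1/3$. Put
\[
\kappa_x=\mathbf 1_{\{N_x>q\}}-\mathbf 1_{\{N_x<-q\}},\qquad
\gamma=\EE[N\mid N>q]>0 .
\]
Then $\kappa_x$ is uniform on $\{-1,0,1\}$, and
$\EE[N_x\mid\kappa_x]=\gamma\kappa_x$.

Contract every edge of $B_n$ that leads to a right child. This is the
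classical rotation bijection onto plane trees with $n$ edges. Recursively, the
image of a tree with subtrees $(B',B'')$ is the image of $B''$, with a new
first child of the root carrying the image of $B'$.

Give the edge that leads to a left child $x$ the label increment $\kappa_x$.
By Theorem~\ref{thm:sample}, the resulting embedded tree is uniform in
$\mathcal U_n$, and from now on we take it as $U_n$. The recursion shows that
its contour visits the image of $v_t$ at time $t$. Hence
\begin{equation}\label{eq:EV}
E(t)=\#\{x\preceq v_t:\ x\text{ is a left child}\},\qquad
V(t)=\sum_{\substack{x\preceq v_t\\ x\text{ left child}}}\kappa_x .
\end{equation}

\begin{pro}[Rounding identity]\label{pro:key}
There are constants $0<K_n\le C$ such that
\[
\frac{V(t)}{a_n}=K_n\,\EE\big[\W_{\theta_t}\mid U_n\big],
\qquad 0\le t\le2n .
\]
\end{pro}

\begin{proof}
Knowing $U_n$ is the same as knowing $B_n$ and the $\kappa_x$ of its left
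children. The three objects $B_n$, $(\ell_x)$ and $(N_x)$ are independent, and
all the $\ell_x$ have the same law. So $\EE[\sqrt{\ell_x}N_x\mid U_n]$ equals
$\gamma b_n\kappa_x$ if $x$ is a left child, and $0$ otherwise. By
\eqref{eq:gauss} and \eqref{eq:EV},
$\EE[\W_{\theta_t}\mid U_n]=\gamma b_nV(t)$. Finally
$K_n=(\gamma a_nb_n)^{-1}$ is bounded, by \eqref{eq:bn}.
\end{proof}

\subsection{Times and heights}

\begin{lem}\label{lem:height}
Both $\varepsilon_n=\max_t|\theta_t-t/2n|$ and $\sup|e^{(n)}-e|$ tend to $0$
in probability.
\end{lem}

\begin{proof}
Let $D_n$ be the largest number of nodes on a branch of $B_n$. Given $B_n$,
the height of the first deepest leaf has mean
$D_n\EE\ell_{v_0}\ge D_nb_n^2$. This height is at most $\max e$, which is
integrable. So \eqref{eq:bn} gives
\[
\EE\max E\le\EE D_n\le C\sqrt n .
\]

The walk $E$ goes up after each inner node of $B_n$ and down after each leaf.
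If $i$ is the first leaf of $v_t$, then exactly $i$ leaves precede $v_t$, so
$E(t)=t-2i$. By \eqref{eq:theta}, the time $\theta_t$ lies between $u_{i-1}$
and $u_i$. The Glivenko--Cantelli theorem now gives $\varepsilon_n\to0$.

For the heights, put $M_t=\sum_{x\preceq v_t}\eta_x-2E(t)$. By \eqref{eq:exp},
\begin{equation}\label{eq:diff}
e(\theta_t)-\frac{E(t)}{\sqrt{2n}}
=\big(\sqrt{8n}\,\rho_n-1\big)\frac{E(t)}{\sqrt{2n}}+\rho_nM_t .
\end{equation}
Exchange the two subtrees at each inner node according to independent fair
coins. This changes neither $D_n$ nor the law of $(B_n,\eta)$. Condition on
the tree before the exchange. At each of its nodes, the new value of $M$ is
$\eta_{v_0}$ plus a sum of fewer than $D_n$ independent copies of
$\eta-2\chi$, where $\eta$ is standard exponential and $\chi$ is an
independent fair $0$--$1$ variable. These terms are centred, so expanding the
sixth power shows that its conditional mean is at most $CD_n^3$. A union bound
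gives, for $\delta>0$,
\[
\PP\Big(\max_t|M_t|>\delta\sqrt n\Big)
\le\PP\big(D_n>n^{3/5}\big)+\frac{C(2n+1)\,n^{9/5}}{\delta^6n^3}
\longrightarrow0 .
\]
So \eqref{eq:diff} tends to $0$ in probability, uniformly in $t$. Since
$\varepsilon_n\to0$ and $e$ is uniformly continuous, the lemma follows.
\end{proof}

\subsection{The deviation bound and tightness}

\begin{proof}[Proof of Proposition~\ref{pro:dev}]
By Proposition~\ref{pro:key},
\[
\sup|\W^{(n)}|\le C\,\EE\big[\sup|\W|\ \big|\ U_n\big].
\]
Jensen's inequality and Lemma~\ref{lem:snake} give the moment bound. With $C$
the constant of that bound, Markov's inequality at $p=(y/2C)^{4/3}$ gives
$\PP(\sup|\W^{(n)}|>y)\le2^{-p}$ as soon as $p\ge8$.
\end{proof}

Tightness is obtained in the same way. Write
$\omega(f,\delta)=\sup_{|s-s'|\le\delta}|f(s)-f(s')|$. Applying
Proposition~\ref{pro:key} to the differences $V(t)-V(t')$, we get
\[
\omega(\W^{(n)},\delta)\le
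C\,\EE\Big[\omega\big(\W,\ \delta+\tfrac1{2n}+2\varepsilon_n\big)
\ \Big|\ U_n\Big].
\]
Take expectations. Since $\W$ is continuous and $\sup|\W|$ is integrable,
Lemma~\ref{lem:height} and dominated convergence give
\begin{equation}\label{eq:tight}
\limsup_n\EE\,\omega(\W^{(n)},\delta)\le C\,\EE\,\omega(\W,2\delta)
\xrightarrow[\delta\to0]{}0 .
\end{equation}
As $\W^{(n)}_0=0$, the sequence $\W^{(n)}$ is tight and its limit points are
continuous \cite[Theorem~15.5]{Bi}.

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:snake}]
Fix times $s_1,\dots,s_m$ and reals $\lambda_1,\dots,\lambda_m$, and condition
on $(e,u)$. The underlying tree of $U_n$ is then fixed, and its label
increments are independent and uniform on $\{-1,0,1\}$. So
$\sum_j\lambda_j\W^{(n)}_{s_j}$ is a sum of independent centred terms, one for
each edge, all bounded by $\sum_j|\lambda_j|/a_n$.

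The vertices visited at times $t$ and $t'$ have $\min_{[t,t']}E$ ancestral
edges in common, and $\frac23a_n^{-2}=(2n)^{-1/2}$. The conditional variance
of the sum is therefore
\[
\Sigma_n=\sum_{j,k}\lambda_j\lambda_k\min_{[s_j,s_k]}e^{(n)} .
\]
Since $\log\frac{1+2\cos z}3=-\frac{z^2}3(1+O(z^2))$ near $0$, we obtain
\[
\EE\Big[\exp\Big(\mathrm i\sum_j\lambda_j\W^{(n)}_{s_j}\Big)\ \Big|\ e,u\Big]
=\exp\Big(-\tfrac12\Sigma_n\big(1+O(a_n^{-2})\big)\Big).
\]
By Lemma~\ref{lem:height}, this converges in probability to
\[
\exp\Big(-\tfrac12\sum_{j,k}\lambda_j\lambda_k\min_{[s_j,s_k]}e\Big)
=\EE\Big[\exp\Big(\mathrm i\sum_j\lambda_j\W_{s_j}\Big)\ \Big|\ e\Big].
\]
Multiplying by a bounded function of $e$ and taking expectations shows that
the finite-dimensional distributions of $(e,\W^{(n)})$ converge to those of
$(e,\W)$. Together with \eqref{eq:tight} and $\sup|e^{(n)}-e|\to0$, this
proves the theorem.
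\end{proof}

\subsection{Convergence of the radius and the profile}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build $(Q,v_*)$ from $U_n$ and a fair sign by Theorem~\ref{thm:cvs}, and take
for $L_n$ the rerooted map of Lemma~\ref{lem:root}. Put $\delta_n=d(o,v_*)$,
so that $\PP(\delta_n>2)\to0$.

Let $w_n=\max\W^{(n)}-\min\W^{(n)}$. Let $\mu_n$ and $\mu$ be the images of
Lebesgue measure on $[0,1]$ under $\W^{(n)}-\min\W^{(n)}$ and $\W-\min\W$.
These functionals are continuous for the uniform norm, and $\W$ is continuous.
So Theorem~\ref{thm:snake} gives $(w_n,\mu_n)\to(r,\mu)$ in law, with the weak
topology on measures.

\emph{Radius.} The largest distance from $v_*$ is $a_nw_n+1$. Therefore
\[
|r_n-a_nw_n|\le\delta_n+1
\qquad\text{and}\qquad r_n\le2(a_nw_n+1).
\]
The first bound gives $r_n/a_n-w_n\to0$ in probability. By
Proposition~\ref{pro:dev}, the second shows that $r_n/a_n$ is bounded in every
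$L^p$. So the radius converges in law and with all its moments.

\emph{Profile.} Let $\nu_n$ be the probability measure with distribution
function $F_n$. Assign each contour step $(t,t+1)$ to the end of the crossed
edge that is farther from the root of the tree. Then $n$ of the $n+2$ vertices
receive two steps each, and the other two receive none. The distance from $o$
to the vertex that receives $(t,t+1)$ differs from $V(t)-\min V$ by at most
$\delta_n+2$. Hence, for every $1$-Lipschitz function $g$ with $|g|\le1$,
\[
\Big|\int g\,d\nu_n-\int g\,d\mu_n\Big|\le\frac{\delta_n+2}{a_n}+\frac6n .
\]
It follows that $(r_n/a_n,\nu_n)\to(r,\mu)$ in law.

Finally, $\mu$ almost surely has no atom. Indeed, take $n=1$ in
\eqref{eq:gauss}. The two leaves have positive lengths, so
$\W_{u_0}\ne\W_{u_1}$ almost surely, and $\mu\otimes\mu$ almost surely gives
no mass to the diagonal. Weak convergence to a measure without atoms implies
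uniform convergence of the distribution functions. The continuous mapping
theorem now gives $(r_n/a_n,F_n)\to(r,F)$ in law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGM} L. Addario-Berry, S. Donderwinkel, C. Goldschmidt and
R. Mitchell, \emph{Discrete snakes with globally centered displacements},
arXiv:2505.21823.

\bibitem{ABW} L. Addario-Berry and Y. Wen, \emph{Joint convergence of random
quadrangulations and their cores}, Ann. Inst. Henri Poincar\'e Probab. Stat.
53 (2017); arXiv:1503.06738.

\bibitem{Al3} D. Aldous, \emph{The continuum random tree III}, Ann. Probab.
21 (1993), 248--289.

\bibitem{AlISE} D. Aldous, \emph{Tree-based models for random distribution of
mass}, J. Statist. Phys. 73 (1993), 625--641.

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures},
Wiley, 1968.

\bibitem{CS} P. Chassaing and G. Schaeffer, \emph{Random planar lattices and
integrated superBrownian excursion}, Probab. Theory Related Fields 128 (2004),
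161--212; arXiv:math/0205226.

\bibitem{CV} R. Cori and B. Vauquelin, \emph{Planar maps are well labeled
trees}, Canad. J. Math. 33 (1981), 1023--1042.

\bibitem{DDS} J.-F. Delmas, J.-S. Dhersin and M. Sciauveau, \emph{Cost
functionals for large (uniform and simply generated) random trees},
arXiv:1605.04245.

\bibitem{DR} T. Duquesne and F. Rebei, \emph{Scaling limits of critical
branching random walks and their snakes}, arXiv:2609.26600.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{JM} S. Janson and J.-F. Marckert, \emph{Convergence of discrete
snakes}, J. Theoret. Probab. 18 (2005), 615--645.

\bibitem{Ka} W. D. Kaigh, \emph{An invariance principle for random walk
conditioned by a late return to zero}, Ann. Probab. 4 (1976), 115--121.

\bibitem{LG93} J.-F. Le Gall, \emph{The uniform random tree in a Brownian
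excursion}, Probab. Theory Related Fields 96 (1993), 369--383.

\bibitem{LG05} J.-F. Le Gall, \emph{Random trees and applications}, Probab.
Surveys 2 (2005), 245--311.

\bibitem{LG06} J.-F. Le Gall, \emph{A conditional limit theorem for
tree-indexed random walk}, Stochastic Process. Appl. 116 (2006), 539--567.

\bibitem{LGM} J.-F. Le Gall and G. Miermont, \emph{Scaling limits of random
trees and planar maps}, Clay Math. Proc. 15 (2012), 155--211; arXiv:1101.4856.

\bibitem{Mar} P. Marchal, \emph{Constructing a sequence of random walks
strongly converging to Brownian motion}, Discrete Math. Theor. Comput. Sci.
Proc. AC (2003), 181--190.

\bibitem{Mrot} J.-F. Marckert, \emph{The rotation correspondence is
asymptotically a dilatation}, Random Structures Algorithms 24 (2004),
118--132.

\bibitem{MMi} J.-F. Marckert and G. Miermont, \emph{Invariance principles for
random bipartite planar maps}, Ann. Probab. 35 (2007), 1642--1705.

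\bibitem{MMo} J.-F. Marckert and A. Mokkadem, \emph{States spaces of the snake
and its tour---convergence of the discrete snake}, J. Theoret. Probab. 16
(2003), 1015--1046.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, third edition, Springer, 1999.

\bibitem{Sch} G. Schaeffer, \emph{Conjugaison d'arbres et cartes combinatoires
al\'eatoires}, PhD thesis, Universit\'e Bordeaux I, 1998.

\bibitem{Tu} W. T. Tutte, \emph{A census of planar maps}, Canad. J. Math. 15
(1963), 249--271.

\end{thebibliography}

\end{document}
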